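# Steinberg relations for reciprocity sheaves from three rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koizumi proved that every bounded symbol with values in a reciprocity sheaf satisfies the Steinberg relation and, in characteristic other than 2, two additive analogues. We give a short proof from the definitions. Each relation comes from evaluating the symbol on the divisor of one explicit rational function on the projective line.

## 1. The theorem

Let $k$ be a perfect field and $F$ a reciprocity sheaf over $k$. A *geometric DVR* is the local ring of a smooth $k$-scheme at a point of codimension one. Following [K], an *$(r,s)$-symbol* for $F$ is a family of $\mathbb Z$-multilinear maps
$$\varphi_K\colon K^r\times (K^\times)^s\to F(K),$$
one for each field $K$ over $k$, with the following properties.

* **(Sym1)** It is natural in $K$.
* **(Sym2)** If $L/K$ is finite, $b\in L^\times$ is a multiplicative entry, and all other entries lie in $K$, then $\operatorname{Tr}_{L/K}\varphi_L(\dots,b,\dots)=\varphi_K(\dots,\operatorname{Nm}_{L/K}b,\dots)$. The same holds for an additive entry, with the trace in place of the norm.
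* **(Sym3)** For a geometric DVR $\mathcal O$, the map $\varphi_{\operatorname{Frac}\mathcal O}$ sends $\mathcal O^r\times(\mathcal O^\times)^s$ into $F(\mathcal O)\subset F(\operatorname{Frac}\mathcal O)$, compatibly with reduction to the residue field.

The symbol is *bounded* if it also satisfies the following inequality of conductors, whose definition is recalled in §2.

* **(Sym4)** If $L$ is the fraction field of the henselization of a geometric DVR, then
$$\operatorname{cond}^F_L\varphi_L(a_1,\dots,a_r\mid b_1,\dots,b_s)\le \sum_i \operatorname{cond}_L^{\mathbb G_a^\#}(a_i)+\sum_j \operatorname{cond}_L^{\mathbb G_m^\#}(b_j).$$

Choose two entries of $\varphi$ and fix arbitrary values in $K$ or $K^\times$ for all the others. We write the resulting bilinear map, over $K$ and its extensions, as

* $\{x,y\}$ if both entries are multiplicative;
* $\langle x\mid y\rangle$ if $x$ is additive and $y$ is multiplicative;
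* $\langle x,y\rangle$ if both are additive.

**Theorem** (Koizumi [K, Theorem 2.3]). *Let $\varphi$ be a bounded $(r,s)$-symbol for $F$, let $K$ be a field over $k$, and let $a,b,c,d\in K^\times$. Then*
$$\{a,1-a\}=0\qquad(a\ne1).\tag{ST1}$$
*If $\operatorname{char}k\neq2$, then also*
$$\langle ca\mid a\rangle+\langle c(1-a)\mid 1-a\rangle=0\qquad(a\neq1),\tag{ST2}$$
$$\langle bc,ad\rangle+\langle ac,bd\rangle=\langle c,abd\rangle+\langle abc,d\rangle.\tag{ST3}$$

### Previous proofs

Koizumi first extends $\varphi$ to a morphism out of a Suslin homology sheaf. This uses Morel's theory of unramified sheaves, Saito's purity theorem, the conductor criterion of Rülling–Saito [RS, Theorem 4.15], and a presentation of tensor products due to Rülling–Sugiyama–Yamazaki [RSY, Theorem 4.9].

He deduces (ST1) and (ST3) from the computations of two such sheaves in [RSY, 5.6 and 5.14]. The computation that would give (ST2), namely [RSY, 5.19], excludes characteristics 2, 3 and 5. He therefore proves (ST2) through the cohomology of blown-up surfaces, using Saito's theorems on cube invariance and logarithmic blow-up invariance.

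Hiranouchi and Sugiyama [HS, Theorem 2.5] recently gave an argument that replaces this last step. They treat characteristics 3 and 5 by an explicit rational function, traces from quadratic extensions and a case analysis, and rely on [RSY] in the other characteristics. Combining [K, §3], [RSY] and [HS] gives the simplest earlier proof I know.

### What is new

The theorem is Koizumi's, and the contribution here is the proof. It uses no tensor products of sheaves, no extension theorem for unramified sheaves and no cohomology. In particular, it uses none of the results just listed.

* Boundedness is turned into a reciprocity law on $\mathbb P^1$ directly, by weak approximation.
* For (ST1), the function $(t^2-a)(t^4-a)/(t^3-a)^2$ gives the relation integrally in every characteristic. There is no separate step to remove torsion.
* For (ST2), one function works for all $a$ and all characteristics other than 2. Its zeros and poles are rational, so no traces or case distinctions occur.

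Several ideas are borrowed. The approximation argument follows the Rosenlicht–Serre theory of moduli [Se, Ch. III]. Deriving relations from functions on $\mathbb P^1$ is a standard method; see [MVW, Lecture 5], [IR, §5], [RSY, §5] and [HS]. The norm identity (6) below is Tate's [T, proof of Theorem 3.1]. The use of $t\mapsto -t$ for additive entries goes back to [IR] and [RSY], and I claim no novelty for the computation giving (ST3).

## 2. The definitions

As usual, $F$ and its transfers are extended by colimits to limits of smooth $k$-schemes [RS, §2]. We use two background facts about reciprocity sheaves, both already needed to state the theorem. One is the injectivity of $F(\mathcal O)\to F(\operatorname{Frac}\mathcal O)$ for a geometric DVR $\mathcal O$ ([KSY1, Theorem 6], with [KSY2, §3]). The other is the identification of $\mathbb G_a^\#$ and $\mathbb G_m^\#$ on fields, recalled below.

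**Moduli** ([KSY2], [RS, §3]). A *proper modulus pair* $(X,E)$ is a proper $k$-scheme $X$ with an effective Cartier divisor $E$ such that $X^\circ=X\setminus|E|$ is smooth. For $S$ smooth, a finite correspondence $\gamma$ from $\mathbb A^1_S$ to $X^\circ$ is *admissible* if the pullback of $\infty$ dominates the pullback of $E$ on the normalized closure in $\mathbb P^1_S\times X$ of each component of $\gamma$.

A section $\alpha\in F(X^\circ)$ *has modulus* $(X,E)$ if, for all such $S$ and $\gamma$, the restrictions of $\gamma^*\alpha$ to $0$ and $1$ agree. These sections form the group $\widetilde F(X,E)$. A reciprocity sheaf is a Nisnevich sheaf with transfers in which every section has a modulus.

**Conductors.** The presheaves $\mathbb G_a^\#$ and $\mathbb G_m^\#$ on proper modulus pairs are the maximal cube-invariant quotients of
$$\mathbb Z_{\rm tr}(\mathbb P^1,2[\infty])/\mathbb Z_{\rm tr}(\{0\})\quad\text{and}\quad \mathbb Z_{\rm tr}(\mathbb P^1,[0]+[\infty])/\mathbb Z_{\rm tr}(\{1\}).$$
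Their values on a field $L$ are identified with $L$ and $L^\times$, the class of a rational point corresponding to its coordinate [RSY, §5.1].

Let $G$ be $\widetilde F$, $\mathbb G_a^\#$ or $\mathbb G_m^\#$, and let $L$ be as in (Sym4), with valuation $v$. By definition, $\operatorname{cond}^G_L(\sigma)$ is the least $n\ge 0$ such that $\sigma$ comes from $G(X,E)$ for some compactification $(X,E)$ of a finite-type model of the pair $(\operatorname{Spec}\mathcal O_L,\ n\cdot\text{closed point})$. We write $\operatorname{cond}^F$ for $\operatorname{cond}^{\widetilde F}$. Equivalently,
$$\operatorname{cond}_L^G(\sigma)\le n\iff \sigma=\rho^*\alpha\ \text{ for some }\alpha,\rho\text{ with }v(\rho^*E)\le n.\tag{1}$$
Here $(X,E)$ is any proper modulus pair, $\alpha\in G(X,E)$, and $\rho\colon\operatorname{Spec}\mathcal O_L\to X$ is a $k$-morphism sending the generic point into $X^\circ$. Indeed, a compactified model supplies such data. Conversely, such a $\rho$ is a morphism of pairs, so $\alpha$ pulls back along it.

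Apply (1) with $X=\mathbb P^1$, with $\alpha$ the class of the identity, and with $\rho$ given by $a\in L$ or $b\in L^\times$. This gives
$$\operatorname{cond}_L^{\mathbb G_a^\#}(a)\le 2\max(0,-v(a)),\qquad \operatorname{cond}_L^{\mathbb G_m^\#}(b)\le|v(b)|.\tag{2}$$

## 3. Reciprocity on the projective line

In this section $K$ is finitely generated over $k$, and curves are integral. Since $k$ is perfect, regular curves over $K$ have smooth models over $k$, and their local rings at closed points are geometric DVRs.

For such a curve $U$, a section $\sigma\in F(U)$ and a zero-cycle $Z=\sum m_x[x]$ on $U$, put
$$\sigma(Z)=\sum_x m_x\operatorname{Tr}_{K(x)/K}(\sigma|_x)\in F(K).$$
This is the pullback of $\sigma$ along $Z$, viewed as a finite correspondence. Hence $(\pi^*\sigma)(Z')=\sigma(\pi_*Z')$ for a $K$-morphism $\pi\colon V\to U$ of regular curves and a zero-cycle $Z'$ on $V$.

For an effective divisor $D=\sum n_x[x]$, we write $f\equiv1\bmod D$ if $v_x(f-1)\ge n_x$ for all $x\in|D|$.

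**Lemma 1.** *Let $\alpha\in\widetilde F(X,E)$. Let $C$ be a regular projective curve over $K$, and $\rho\colon C\to X$ a $k$-morphism whose image meets $X^\circ$. If $h\in K(C)^\times$ and $h\equiv1\bmod\rho^*E$, then $(\rho^*\alpha)(\operatorname{div}h)=0$.*

*Proof.* We may assume that $h$ is nonconstant. The finite map $u=h/(h-1)\colon C\to\mathbb P^1_K$ satisfies
$$u^*[\infty]\ge\rho^*E,\qquad u^*[0]-u^*[1]=\operatorname{div}h.$$
Spread out $C$, $u$, $\rho$ and the inequality over a smooth model $S$ of $K$. The inequality makes the correspondence $\gamma=\rho\circ{}^tu$ from $\mathbb A^1_S$ to $X^\circ$ admissible. So the restrictions of $\gamma^*\alpha$ to $0$ and $1$ agree. Their difference at the generic point of $S$ is $(\rho^*\alpha)(\operatorname{div}h)$. ∎

For a closed point $x\in\mathbb P^1_K$, let $L_x$ be the fraction field of the henselized local ring $\mathcal O_x^h$.

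**Lemma 2.** *Let $D=\sum n_x[x]$ be an effective divisor on $\mathbb P^1_K$ with complement $U$. Let $\sigma\in F(U)$ satisfy $\operatorname{cond}^F_{L_x}(\sigma)\le n_x$ for all $x\in|D|$. Then $\sigma(\operatorname{div}f)=0$ for every $f\in K(t)^\times$ with $f\equiv1\bmod D$.*

*Proof.* The section $\sigma$ extends to a smooth model of $U$, where it has some modulus $(X_0,E_0)$. By properness, $U\to X_0$ extends to $\mathbb P^1_K$, and the pullback of $E_0$ is supported on $|D|$. Lemma 1 therefore gives an integer $m\geq 1$ such that
$$\sigma(\operatorname{div}g)=0\quad\text{whenever } g\equiv1\bmod mD.\tag{3}$$

Fix $x\in|D|$, and write $\sigma=\rho^*\alpha$ over $L_x$ as in (1), with $n=n_x$. The ring $\mathcal O_x^h$ is a filtered union of rings $\mathcal O_{C,y}$. Here $\pi\colon C\to\mathbb P^1_K$ is a finite map from a regular projective curve, étale at a point $y$ over $x$ with $K(y)=K(x)$. Both $\rho$ and the equality $\sigma=\rho^*\alpha$ descend to some stage of this union. Since $X$ is proper, we obtain a morphism $\rho\colon C\to X$ such that

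* $\rho^*E$ has multiplicity at most $n_x$ at $y$;
* $\pi^*\sigma=\rho^*\alpha$ on a dense open subset $V\subset\pi^{-1}(U)\cap\rho^{-1}(X^\circ)$.

By weak approximation, choose $h\in K(C)^\times$ close to $f$ at $y$ and close to $1$ at the finitely many other points of $C\setminus V$. If the approximation is good enough, then $\operatorname{div}h$ is supported on $V$ and $h\equiv1\bmod\rho^*E$. By Lemma 1, the norm $f_x=\operatorname{Nm}_{K(C)/K(t)}h$ then satisfies
$$\sigma(\operatorname{div}f_x)=\sigma(\pi_*\operatorname{div}h)=(\rho^*\alpha)(\operatorname{div}h)=0.\tag{4}$$

In the completion at any point of $|D|$, the norm is the product of the local norms at the points above it, all of which lie in $C\setminus V$. The local norms are continuous, and the one at $y$ is the identity. So we can make $f_x$ arbitrarily close to $f$ at $x$ and to $1$ at the other points of $|D|$.

Doing this for every $x\in|D|$, we arrange that $f/\prod_xf_x\equiv1\bmod mD$. Now (3) and (4) give $\sigma(\operatorname{div}f)=0$. ∎

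We can now prove the case we need of what [K] calls Weil reciprocity. Write $(g)_0$ and $(g)_\infty$ for the divisors of zeros and poles of $g$, with $(0)_\infty=0$.

**Proposition 3.** *Let $\varphi$ be a bounded symbol, let $a_i\in K(t)$ and $b_j\in K(t)^\times$, and put*
$$D=2\sum_i(a_i)_\infty+\sum_j\bigl((b_j)_0+(b_j)_\infty\bigr).$$
*For every $f\in K(t)^\times$ with $f\equiv1\bmod D$,*
$$\sum_{x\notin|D|}v_x(f)\operatorname{Tr}_{K(x)/K}\varphi_{K(x)}\bigl(a_1(x),\dots,a_r(x)\mid b_1(x),\dots,b_s(x)\bigr)=0.\tag{5}$$

*Proof.* Put $\sigma=\varphi_{K(t)}(a_1,\dots,a_r\mid b_1,\dots,b_s)$ and $U=\mathbb P^1_K\setminus|D|$. By (Sym3), $\sigma$ lies in $F(\mathcal O_x)$ for each closed point $x\in U$, and its value at $x$ is the symbol appearing in (5). Since $F$ is a Zariski sheaf whose stalks on $U$ inject into $F(K(t))$, these germs glue to a section $\sigma\in F(U)$. By (Sym1), (Sym4) and (2), this section satisfies the hypothesis of Lemma 2. ∎

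## 4. Proof of the theorem

Each relation involves finitely many elements of $K$, so by (Sym1) we may assume that $K$ is finitely generated over $k$. We apply Proposition 3 once for each relation. The fixed entries are constants and contribute nothing to $D$.

### (ST1)

Take the entries $\{t,1-t\}$, so that $D=[0]+[1]+2[\infty]$. Let
$$f=\frac{(t^2-a)(t^4-a)}{(t^3-a)^2}=\frac{(1-at^{-2})(1-at^{-4})}{(1-at^{-3})^2}.$$
The first expression shows that $f(0)=f(1)=1$, and the second that $v_\infty(f-1)\ge2$. Thus $f\equiv1\bmod D$.

Factor $t^n-a=\prod_x p_x^{m_x}$ into monic irreducible polynomials, and let $\theta_x\in K(x)=K[t]/(p_x)$ be the class of $t$. Put
$$S_n=\sum_xm_x\operatorname{Tr}_{K(x)/K}\{\theta_x,1-\theta_x\}.$$
Then (5) says that $S_2-2S_3+S_4=0$.

We have $\theta_x^n=a$ and $\operatorname{Nm}_{K(x)/K}(1-\theta_x)=p_x(1)$, whether or not $p_x$ is separable. So (Sym2) gives
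$$nS_n=\sum_xm_x\operatorname{Tr}_{K(x)/K}\{a,1-\theta_x\}=\Bigl\{a,\prod_xp_x(1)^{m_x}\Bigr\}=\{a,1-a\}.\tag{6}$$
Therefore
$$0=12\,(S_2-2S_3+S_4)=(6-8+3)\{a,1-a\}=\{a,1-a\}.$$

### (ST2)

Assume from now on that $\operatorname{char}k\ne2$. Take the entries $\langle ct/4\mid t\rangle$, so that $D=[0]+3[\infty]$. With $q=a(1-a)\neq0$, let
$$f=\left(\frac{(t-a)(t-(1-a))(t+1)}{(t+a)(t+(1-a))(t-1)}\right)^{2}=\left(\frac{t^3+(q-1)t+q}{t^3+(q-1)t-q}\right)^{2}.$$
The second expression shows that $f(0)=1$ and $v_\infty(f-1)\ge3$. Thus $f\equiv1\bmod D$.

Put $g(x)=\langle cx/4\mid x\rangle$ for $x\in K^\times$. For every $z\in K$ we have $\langle z\mid-1\rangle=\langle z/2\mid(-1)^2\rangle=0$. Hence $g(-x)=-g(x)$ and $g(-1)=0$. Now (5) gives
$$0=4\bigl(g(a)+g(1-a)+g(-1)\bigr)=\langle ca\mid a\rangle+\langle c(1-a)\mid1-a\rangle.$$
Since (5) is additive in $\operatorname{div}f$, coincidences among the listed zeros and poles do not matter, here or below.

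### (ST3)

Take the entries $\langle ct/2,\ abd/t\rangle$, so that $D=2[0]+2[\infty]$. Let
$$f=\frac{(t^2-a^2)(t^2-b^2)}{(t^2-1)(t^2-a^2b^2)}.$$
This is a function of $t^2$ with value $1$ at $0$ and at $\infty$. Thus $f\equiv1\bmod D$.

Put $g(x)=\langle cx/2,\ abd/x\rangle$ for $x\in K^\times$. By bilinearity $g(-x)=g(x)$, so (5) gives
$$\begin{aligned}0&=2\bigl(g(a)+g(b)-g(1)-g(ab)\bigr)\\&=\langle ac,bd\rangle+\langle bc,ad\rangle-\langle c,abd\rangle-\langle abc,d\rangle.\end{aligned}$$
This completes the proof of the theorem. ∎
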